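\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\kkk}{\mathtt{k}}
\newcommand{\hhh}{\mathtt{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}
\newcommand{\roo}{\varrho}
\newcommand{\ualpha}{\overline{\alpha}}
\newcommand{\lalpha}{\underline{\alpha}}
\DeclareMathOperator{\dimm}{dim_M}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Self-affine sets of Kakeya type]{A short proof of the dimension
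  formula for self-affine sets of Kakeya type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of the theorem of K\"aenm\"aki
  and Shmerkin that the Minkowski dimension of a planar self-affine set
  of Kakeya type is the zero of the pressure. The proof uses no ergodic
  theory and needs fewer hypotheses than the original. A supplementary
  argument shows that the lower and upper Minkowski contents of these
  sets are positive and finite.
\end{abstract}

\maketitle

\section{Introduction}

Finitely many invertible affine contractions $f_1,\ldots,f_\kappa$ of
the plane determine a \emph{self-affine set}, the only nonempty compact
set $E$ with
\[
  E = f_1(E) \cup \cdots \cup f_\kappa(E);
\]
see Hutchinson \cite{Hutchinson1981}. The expected dimension of $E$ is
the zero $t$ of a pressure function built from the linear parts of the
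maps. Falconer \cite{Falconer1988} proved that $t$ is always an upper
bound, and that $\min\{t,2\}$ is the right value for almost all
translations if the norms are small enough; see also Solomyak
\cite{Solomyak1998}. Early criteria which apply to individual sets are
due to Falconer \cite{Falconer1992} and to Hueter and Lalley
\cite{HueterLalley1995}. Both ask that the pieces $f_i(E)$ be separated.

K\"aenm\"aki and Shmerkin \cite{KaenmakiShmerkin2009} showed that the
pieces may overlap as long as they point in different directions and $E$
has large projections. They called such sets \emph{self-affine sets of
Kakeya type} and proved that their Minkowski dimension is $t$. Much
more has since become known about Hausdorff dimension, through the work
of B\'ar\'any, Hochman, and Rapaport \cite{BHR2019} and, for overlapping
systems, of Hochman and Rapaport \cite{HochmanRapaport2022}. Those
results lie far deeper, and their main theorems assume total
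irreducibility, which is not part of the definition of Kakeya type. We
know of no earlier elementary alternative to the argument in
\cite{KaenmakiShmerkin2009}.

That argument rests on a Kakeya estimate for congruent rectangles, and
most of the effort goes into producing the rectangles. A Gibbs measure,
Kingman's ergodic theorem, and Egorov's theorem supply many cylinders of
nearly the same shape. Three geometric lemmas, on almost
multiplicativity, on angles, and on projective contraction, then control
their eccentricities and directions.

Here we need none of these steps. We cut $E$ into cylinders of equal
width, let their lengths be whatever they are, and keep all of them. To
each cylinder we attach a \emph{set} of directions instead of a single
one. These sets are disjoint by hypothesis, and the measure of each is at
least a constant times the ratio of width to length. This is all that the
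Kakeya estimate requires: the sum which measures the overlaps is bounded
by one integral over the projective line.

The ingredients have well-known sources. The plan of combining a
projection condition with a Kakeya estimate is that of
\cite{KaenmakiShmerkin2009}, and we also follow that paper for the
continuity of the dimension. The $L^2$ method is C\'ordoba's
\cite{Cordoba1977}, see also \cite{Wolff1999}, and we weight it as in
Schur's test. Cutting according to the smaller singular value goes back
to Falconer \cite{Falconer1988,Falconer1992}, and was used for separated
systems by Falconer and Kempton \cite{FalconerKempton2018}. Our
contribution is to make this cut work in the presence of overlaps, by
means of Proposition \ref{prop:kakeya} and Lemma \ref{lem:cylinder}.

We fix notation in \S\ref{sec:self-affine}. The Kakeya estimate and the
main result, Theorem \ref{thm:main}, are in \S\ref{sec:kakeya}, and the
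proof is completed in \S\ref{sec:proof}. The remarks in
\S\ref{sec:remarks}, which the proof does not use, give two
strengthenings.

\section{Self-affine sets} \label{sec:self-affine}

For an invertible $2 \times 2$ matrix $A$, let
$\|A\| = \alpha_1(A) \ge \alpha_2(A) > 0$ be its singular values, and let
$\theta_1(A)$ be a unit eigenvector of $A^*A$ with eigenvalue
$\alpha_1(A)^2$. Put $r(A) = \alpha_2(A)/\alpha_1(A)$. We identify the
space $\RP$ of lines through the origin with $\R/\pi\mathbb{Z}$, and
write $|D|$ for the length of a Borel set $D \subset \RP$. For unit
vectors $u$ and $u'$,
\begin{equation} \label{eq:angle}
  \sin\angle(Au,Au') = \frac{|\det A|}{|Au||Au'|} \sin\angle(u,u')
  \ge r(A) \sin\angle(u,u').
\end{equation}
Thus $A$ acts on $\RP$ as a diffeomorphism whose derivative has modulus
at least $r(A)$, and
\begin{equation} \label{eq:length}
  |AD| \ge r(A)|D|.
\end{equation}

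Let $I = \{1,\ldots,\kappa\}$, where $\kappa \ge 2$, and let
$f_i(x) = A_ix + a_i$, $i \in I$, be invertible affine contractions of
$\R^2$ with self-affine set $E$. Put $\lalpha = \min_i \alpha_2(A_i)$ and
$\ualpha = \max_i \alpha_1(A_i) < 1$. For a word $\iii = i_1 \cdots i_n$
in $I^* = \bigcup_{n \ge 1} I^n$, write
$A_\iii = A_{i_1} \cdots A_{i_n}$,
$E_\iii = f_{i_1} \circ \cdots \circ f_{i_n}(E)$, and
$\iii^- = i_1 \cdots i_{n-1}$. The matrix of the empty word is the
identity. Two words are \emph{incomparable} if neither is a prefix of the
other. The notation $a \lesssim b$ means that $a \le Cb$ with $C$
depending only on the system, and $a \approx b$ means that
$a \lesssim b \lesssim a$.

The \emph{singular value function} $\fii^s(A)$ equals $\|A\|^s$ for
$0 \le s \le 1$, equals $|\det A|^{s/2}$ for $s \ge 2$, and
\begin{equation} \label{eq:svf}
  \fii^s(A) = \alpha_1(A)\alpha_2(A)^{s-1} = \|A\|^{2-s}|\det A|^{s-1}
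  \qquad \text{for } 1 \le s \le 2.
\end{equation}
These formulas show that $\fii^s(AB) \le \fii^s(A)\fii^s(B)$. Hence, with
$S_n(s) = \sum_{\iii \in I^n} \fii^s(A_\iii)$, the \emph{pressure}
\[
  P(s) = \lim_{n \to \infty} \tfrac1n \log S_n(s)
  = \inf_{n \ge 1} \tfrac1n \log S_n(s)
\]
is well defined. The singular values of $A_\iii$, $\iii \in I^n$, lie in
$[\lalpha^n,\ualpha^n]$, so
\begin{equation} \label{eq:slope}
  h\log\lalpha \le P(s+h) - P(s) \le h\log\ualpha \qquad (s,h \ge 0).
\end{equation}
As $P(0) = \log\kappa > 0$, the pressure has exactly one zero, which we
call $t$.

Write $F(\delta)$ for the open $\delta$-neighborhood of a set $F$, and
$\LL^d$ for Lebesgue measure on $\R^d$. The \emph{Minkowski dimension} of
$E$ is
\[
  \dimm(E) = \lim_{\delta \downarrow 0}
  \biggl( 2 - \frac{\log\LL^2(E(\delta))}{\log\delta} \biggr),
\]
provided that the limit exists. For $0 < \delta < 1$ we use the words
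\[
  Z(\delta) = \{ \iii \in I^* :
  \alpha_2(A_\iii) \le \delta < \alpha_2(A_{\iii^-}) \}.
\]
Appending a letter multiplies $\alpha_2(A_\iii)$ by a factor in
$[\lalpha,\ualpha]$. Therefore $Z(\delta)$ is finite, its elements are
pairwise incomparable, and every long enough word begins with one of
them. Moreover,
\begin{equation} \label{eq:cut}
  E = \bigcup_{\iii \in Z(\delta)} E_\iii \qquad \text{and} \qquad
  \alpha_2(A_\iii) \approx \delta \quad \text{for } \iii \in Z(\delta).
\end{equation}
The next lemma is standard; compare \cite[Proposition 4.1]{Falconer1988}.

\begin{lemma} \label{lem:sums}
  For $0 < \delta < 1$ and $s > t$,
  \[
    \sum_{\iii \in Z(\delta)} \fii^t(A_\iii) \ge 1
    \qquad \text{and} \qquad
    \sum_{\iii \in Z(\delta)} \fii^s(A_\iii)
    \le \sum_{n=1}^\infty S_n(s) < \infty.
  \]
\end{lemma}

\begin{proof}
  The second claim holds because $P(s) < 0$. Call the first sum $q$.
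  Every word is a concatenation of $k \ge 0$ elements of $Z(\delta)$
  followed by a proper, possibly empty, prefix of an element of
  $Z(\delta)$. If $N$ is the number of such prefixes, then
  submultiplicativity gives $\sum_n S_n(t) \le N\sum_{k \ge 0} q^k$. But
  $S_n(t) \ge e^{nP(t)} = 1$ for all $n$, so $q \ge 1$.
\end{proof}

\section{Self-affine sets of Kakeya type} \label{sec:kakeya}

We recall \cite[Definition 3.1]{KaenmakiShmerkin2009}, regarding a double
cone as an arc of lines.

\begin{definition}
  The system $\{f_i\}_{i \in I}$ and the set $E$ are of \emph{Kakeya
  type} if the following hold.
  \begin{enumerate}
  \item[(K1)] There is an open arc $X \subset \RP$ of length
    $0 < \beta < \pi/2$ such that
    \begin{enumerate}
    \item[(a)] $A_i\overline{X} \subset X$ for all $i \in I$,
    \item[(b)] $A_i^*\overline{X} \subset X$ for all $i \in I$,
    \item[(c)] $A_i\overline{X} \cap A_j\overline{X} = \emptyset$ for
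      $i \ne j$.
    \end{enumerate}
  \item[(K2)] There is $\roo > 0$ such that
    $\LL^1(\{ \theta_1(A_\iii) \cdot x : x \in E \}) \ge \roo$ for all
    $\iii \in I^*$.
  \end{enumerate}
\end{definition}

We shall not use (K1b). By (K1a) and (K1c), if $\iii$ and $\jjj$ have
longest common prefix $\kkk$ and continue with letters $i \ne j$, then
$A_\iii X$ and $A_\jjj X$ lie in the disjoint arcs $A_\kkk A_iX$ and
$A_\kkk A_jX$. In other words,
\begin{equation} \label{eq:disjoint}
  A_\iii X \cap A_\jjj X = \emptyset \qquad
  \text{for incomparable } \iii \text{ and } \jjj.
\end{equation}

Here is the Kakeya estimate. The case to keep in mind is that $F_j$ is a
rectangle of size $l_j \times \delta$, and $D_j$ is an arc of length
about $\delta/l_j$ around the direction of its long side. The lengths
$l_j$ need not be comparable.

\begin{proposition} \label{prop:kakeya}
  Let $C \ge 1$ and $0 < \delta < 1$. Let $F_1,\ldots,F_M \subset \R^2$
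  be Borel sets of diameter at most $C$, and let
  $D_1,\ldots,D_M \subset \RP$ be disjoint Borel sets. Suppose that, for
  every $j$,
  \begin{enumerate}
  \item[(i)] for each $\ell \in D_j$, the set $F_j$ lies in a strip of
    width $C\delta$ parallel to $\ell$,
  \item[(ii)] $|D_j|\,\LL^2(F_j) \ge \delta^2/C$.
  \end{enumerate}
  Then
  \[
    \LL^2\biggl( \bigcup_j F_j \biggr) \ge \frac1L \sum_j \LL^2(F_j),
    \qquad \text{where } L = \pi C^3 \log(e/\delta).
  \]
\end{proposition}

\begin{proof}
  Put $m_j = \LL^2(F_j)$ and $m_{ij} = \LL^2(F_i \cap F_j)$. Fix $i$ and
  a line $\ell_i \in D_i$. Two strips of width $C\delta$ at an angle
  $\gamma$ meet in area $C^2\delta^2/\sin\gamma$, and also
  $m_{ij} \le m_i \le C^2\delta$. Hence, for every $j$, including $j = i$,
  \begin{equation} \label{eq:strips}
    m_{ij} \le \frac{C^2\delta^2}{\max\{\delta,\sin\angle(\ell,\ell_i)\}}
    \qquad \text{for all } \ell \in D_j.
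  \end{equation}
  Integrate this over $\ell \in D_j$ and sum over $j$. By (ii), the
  disjointness of the sets $D_j$, and the bound
  $\sin\gamma \ge 2\gamma/\pi$ on $[0,\pi/2]$,
  \begin{equation} \label{eq:row}
    \sum_j \frac{m_{ij}}{m_j} \le \frac{C}{\delta^2} \sum_j |D_j|\,m_{ij}
    \le C^3 \int_0^\pi \frac{d\gamma}{\max\{\delta,\sin\gamma\}} \le L.
  \end{equation}
  Since $1 \le \frac12(m_i/m_j + m_j/m_i)$ and $m_{ij} = m_{ji}$, it
  follows that
  \[
    \sum_{i,j} m_{ij} \le \sum_i m_i \sum_j \frac{m_{ij}}{m_j}
    \le L \sum_i m_i.
  \]
  The Cauchy--Schwarz inequality, applied to the sum of the indicator
  functions of the sets $F_i$, now gives
  \[
    \biggl( \sum_i m_i \biggr)^2
    \le \LL^2\biggl( \bigcup_i F_i \biggr) \sum_{i,j} m_{ij}
    \le \LL^2\biggl( \bigcup_i F_i \biggr) L \sum_i m_i. \qedhere
  \]
\end{proof}

The result to be proved is \cite[Theorem 3.3]{KaenmakiShmerkin2009}.

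\begin{theorem}[K\"aenm\"aki and Shmerkin] \label{thm:main}
  If $E \subset \R^2$ is a self-affine set of Kakeya type and
  $P(t) = 0$, then
  \[
    \dimm(E) = t \ge 1.
  \]
  Moreover, $\dimm(E)$ depends continuously on the maps within the class
  of systems of Kakeya type.
\end{theorem}

We shall apply Proposition \ref{prop:kakeya} to the
$\delta$-neighborhoods of the cylinders $E_\iii$, $\iii \in Z(\delta)$.
Condition (K2) makes their areas large, and the directions are taken from
the arcs $A_\iii X$. For the continuity we use the entrywise comparison
of \cite[Lemma 3.4]{KaenmakiShmerkin2009}, in the following shortened
form. (The pressure is in fact continuous without any cone condition, by
a much harder theorem of Feng and Shmerkin \cite{FengShmerkin2014}.)

\begin{lemma} \label{lem:continuity}
  Suppose that $(A_i)_{i \in I}$ satisfies \textup{(K1a)}, and let
  $\eps > 0$. If $(B_i)_{i \in I}$ is close enough to $(A_i)_{i \in I}$,
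  then its pressure $P_B$ satisfies $|P_B(s) - P(s)| \le \eps$ for all
  $1 \le s \le 2$.
\end{lemma}

\begin{proof}
  Choose a basis in which the lines of $X$ are those of positive slope.
  By (K1a) and connectedness, $A_i$ maps the closed first quadrant, minus
  the origin, into the open first or the open third quadrant. So its four
  entries are nonzero and of one sign. For $B_i$ close to $A_i$, the
  ratios of corresponding entries of $B_i$ and $A_i$, and the ratio of
  their determinants, lie in $[e^{-\eps},e^{\eps}]$. No cancellation
  occurs in products of such matrices, so for $\iii \in I^n$ the same
  ratios for $B_\iii$ and $A_\iii$ lie in $[e^{-n\eps},e^{n\eps}]$. The
  norm of a matrix is comparable to the largest modulus of an entry. Thus
  \eqref{eq:svf} gives
  $e^{-n\eps} \lesssim \fii^s(B_\iii)/\fii^s(A_\iii) \lesssim e^{n\eps}$,
  and the claim follows.
\end{proof}

\section{Proof of the main result} \label{sec:proof}

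From now on $E$ is of Kakeya type. One lemma contains the geometry that
we need.

\begin{lemma} \label{lem:cylinder}
  Let $0 < \delta < 1$, $\iii \in Z(\delta)$, and
  $F_\iii = E_\iii(\delta)$. Then
  \[
    \LL^2(F_\iii) \approx \delta\alpha_1(A_\iii).
  \]
  Furthermore, there is a Borel set $D_\iii \subset A_\iii X$ with
  $|D_\iii| \gtrsim \delta/\alpha_1(A_\iii)$ such that, for each
  $\ell \in D_\iii$, the set $F_\iii$ lies in a strip of width
  $\lesssim \delta$ parallel to $\ell$.
\end{lemma}

\begin{proof}
  Write $A = A_\iii$, $\alpha_k = \alpha_k(A)$, $\theta_1 = \theta_1(A)$,
  and $d = \diam(E)$. Recall that $\alpha_2 \approx \delta$. The set
  $E_\iii$ is a translate of $AE$, so it lies in a rectangle of size
  $d\alpha_1 \times d\alpha_2$. Hence
  $\LL^2(F_\iii) \lesssim \delta\alpha_1$. The unit vector
  $v = A\theta_1/\alpha_1$ satisfies
  \begin{equation} \label{eq:axis}
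    v \cdot Ax = \alpha_1\, \theta_1 \cdot x \qquad (x \in \R^2).
  \end{equation}
  By (K2), the projection of $E_\iii$ onto the line spanned by $v$ has
  measure at least $\roo\alpha_1$. A line which meets $E_\iii$ meets
  $F_\iii$ in length at least $2\delta$, so
  $\LL^2(F_\iii) \ge 2\roo\delta\alpha_1$ by Fubini's theorem.

  Remove from $X$ the lines within angle $\beta/4$ of $\theta_1^\perp$,
  call the remainder $U$, and let $D_\iii = AU$. Then $|U| \ge \beta/2$,
  and \eqref{eq:length} gives $|D_\iii| \gtrsim \delta/\alpha_1$. A line
  $\ell \in D_\iii$ is spanned by $Au$ for a unit vector $u$ with
  $|\theta_1 \cdot u| \ge \sin(\beta/4)$, and then
  $|Au| \ge \alpha_1\sin(\beta/4)$ by \eqref{eq:axis}. For $x,y \in E$,
  the component of $Ax - Ay$ orthogonal to $\ell$ has length
  \[
    \frac{|\det(A(x-y),Au)|}{|Au|} \le \frac{\alpha_1\alpha_2 d}{|Au|}
    \le \frac{d\delta}{\sin(\beta/4)}.
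  \]
  So $E_\iii$, and with it $F_\iii$, lies in a strip of width
  $\lesssim \delta$ parallel to $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  We first check that $1 \le t < 2$. By (K2), some projection of $E$ has
  measure at least $\roo$. Hence
  $\roo \le \sum_{\iii \in I^n} \diam(E_\iii) \le \diam(E)S_n(1)$ for all
  $n$, and $P(1) \ge 0$. Next, let $V$ be the part of the unit disc
  covered by the lines of $X$. By (K1a) and (K1c), the sets $A_iV$ lie in
  $\ualpha V$ and meet only at the origin. Comparing areas, we get
  $S_1(2) = \sum_i |\det A_i| \le \ualpha^2 < 1$, so $P(2) < 0$.

  Let $0 < \delta < 1$. By \eqref{eq:cut}, the sets $F_\iii$,
  $\iii \in Z(\delta)$, have union $E(\delta)$, and by Lemma
  \ref{lem:cylinder},
  \begin{equation} \label{eq:area}
    \LL^2(F_\iii) \approx \delta\alpha_1(A_\iii)
    \approx \delta^{2-s}\fii^s(A_\iii) \qquad (1 \le s \le 2).
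  \end{equation}
  The sets $D_\iii$ are disjoint by \eqref{eq:disjoint}, and
  $|D_\iii|\,\LL^2(F_\iii) \gtrsim \delta^2$. Thus Proposition
  \ref{prop:kakeya} applies with $C$ independent of $\delta$. Together
  with \eqref{eq:area} and Lemma \ref{lem:sums}, it gives
  \[
    \frac{\delta^{2-t}}{\log(e/\delta)}
    \lesssim \frac{1}{\log(e/\delta)} \sum_{\iii \in Z(\delta)} \LL^2(F_\iii)
    \lesssim \LL^2(E(\delta))
    \le \sum_{\iii \in Z(\delta)} \LL^2(F_\iii)
    \lesssim \delta^{2-s} \sum_{n=1}^\infty S_n(s)
  \]
  for every $t < s \le 2$. The last series is finite and does not depend
  on $\delta$. Therefore $\dimm(E)$ exists and equals $t$.

  Finally, let $\eps > 0$, and take a second system of Kakeya type whose
  linear parts $B_i$ are as close to $A_i$ as Lemma \ref{lem:continuity}
  requires. Its dimension $t'$ lies in $[1,2]$ and satisfies
  $P_B(t') = 0$. By \eqref{eq:slope},
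  \[
    |t' - t| \log(1/\ualpha) \le |P(t')| = |P(t') - P_B(t')| \le \eps,
  \]
  which proves the continuity.
\end{proof}

\section{Remarks} \label{sec:remarks}

\begin{remark}
  The proof of the formula $\dimm(E) = t$ used very little of (K1). It
  applies without change if (K2) holds and there is a Borel set
  $X \subset \RP$ with $|X| = \beta > 0$ whose images $A_iX$ are disjoint
  subsets of $X$. In particular, the open set condition for the action of
  the matrices on $\RP$ is enough. Neither strict invariance of a cone
  nor any assumption on the transposes is needed.
\end{remark}

When (K1a) and (K1c) hold as stated, the logarithm can be removed. The
integral in \eqref{eq:row} is then replaced by a series, which converges
by the classical argument with gaps used for Poincar\'e series of
Fuchsian groups of the second kind.

\begin{proposition}
  If $E$ is a self-affine set of Kakeya type and $P(t) = 0$, then
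  $\LL^2(E(\delta)) \approx \delta^{2-t}$ for $0 < \delta < 1$.
\end{proposition}

\begin{proof}
  Use the basis from the proof of Lemma \ref{lem:continuity}. Changing
  signs affects neither singular values nor the action on lines, so when
  estimating these we may take all entries of the $A_i$ to be at least
  some $b > 0$. If $\Sigma(A)$ is the sum of the entries of $A$, then
  $\Sigma(A_\iii A_j A_\kkk) \ge b\,\Sigma(A_\iii)\Sigma(A_\kkk)$. Since
  $\Sigma \approx \alpha_1$ on nonnegative matrices and
  $\alpha_1(A_\kkk) \ge \alpha_1(A_jA_\kkk)$, we obtain
  \begin{equation} \label{eq:mult}
    \psi(A_{\iii\jjj}) \approx \psi(A_\iii)\psi(A_\jjj)
  \end{equation}
  for $\psi = \alpha_1$. The determinant is multiplicative, so
  \eqref{eq:mult} also holds for $\alpha_2$, $r$, and $\fii^t$.

  \emph{Upper bound.} By \eqref{eq:mult}, the sequence $cS_n(t)$ is
  supermultiplicative for some $c > 0$, whence
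  $cS_n(t) \le e^{nP(t)} = 1$. If $n$ exceeds the length $|\iii|$ of every
  $\iii \in Z(\delta)$, then
  \[
    1 \gtrsim S_n(t)
    \approx \sum_{\iii \in Z(\delta)} \fii^t(A_\iii) S_{n-|\iii|}(t)
    \ge \sum_{\iii \in Z(\delta)} \fii^t(A_\iii).
  \]
  Now use \eqref{eq:area} with $s = t$.

  \emph{Lower bound.} It suffices to show that \eqref{eq:row} holds for
  the sets $F_\iii$ with $L \lesssim 1$, because the rest of the argument
  is then unchanged. By (K1a), the gap
  $G = X \setminus \bigcup_i A_i\overline{X}$ is open and nonempty. Its
  images $A_\hhh G$, $\hhh \in I^*$, are pairwise disjoint. This follows
  from \eqref{eq:disjoint} for incomparable words, and from
  $G \cap A_\jjj X = \emptyset$, $\jjj \in I^*$, for comparable ones.
  Hence \eqref{eq:length} gives
  \begin{equation} \label{eq:series}
    \sum_{\hhh \in I^*} r(A_\hhh) \le \pi/|G|.
  \end{equation}

  Fix $\iii \in Z(\delta)$. Write each other $\jjj \in Z(\delta)$ as
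  $\kkk\hhh$, where $\kkk$ is the longest common prefix of $\iii$ and
  $\jjj$. The compact arcs $A_i\overline{X}$ are disjoint, so by
  \eqref{eq:angle} the sine of the angle between a line of $D_\iii$ and a
  line of $D_\jjj$ is $\gtrsim r(A_\kkk)$. Also
  $\LL^2(F_\jjj) \approx \delta^2/r(A_\jjj)$ by Lemma \ref{lem:cylinder}.
  Thus \eqref{eq:strips} and \eqref{eq:mult} yield
  \[
    \frac{\LL^2(F_\iii \cap F_\jjj)}{\LL^2(F_\jjj)}
    \lesssim \frac{r(A_\jjj)}{r(A_\kkk)} \approx r(A_\hhh).
  \]
  A given $\hhh$ arises from only boundedly many $\jjj$. Indeed, $\kkk$
  must be a prefix of $\iii$ with
  $\alpha_2(A_\kkk) \approx \delta/\alpha_2(A_\hhh)$, and each added
  letter multiplies $\alpha_2$ by at most $\ualpha$. The term
  $\jjj = \iii$ contributes $1$, so \eqref{eq:series} gives the required
  bound.
\end{proof}

\end{document}
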